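\documentclass[reqno]{amsart}
\usepackage{amssymb,booktabs,enumitem}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate,1]{label=(\roman*)}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\II}{\mathrm{II}}

\title[Superintegrable systems on spheres]{A classification of second order superintegrable systems on spheres of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all real potentials on the sphere $S^n$, $n\ge3$, that admit $2n-1$ second order constants of motion with functionally independent quadratic parts. Nothing is assumed about non-degeneracy, the number of parameters, separability or singularities. Up to isometries, these potentials form $n+1$ explicit families. The proof determines the singular locus of the potential in the complex domain, which turns out to be an orthogonal arrangement of real hyperplanes, pairs of isotropic hyperplanes and at most one isotropic cone. This arrangement fixes the potential up to its coupling constants.
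\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Superintegrable systems}

A Hamiltonian $H=|p|^2+V(x)$ with $n$ degrees of freedom has at most $2n-1$ independent constants of motion. It is called second order maximally superintegrable if this bound is attained by constants that are quadratic in the momenta. The oscillator and the Kepler--Coulomb system are of this kind, on flat space as well as on the sphere. Finding all such potentials on a given space is the basic classification problem of the subject \cite{MPW}.

\subsection{Motivation}

Kress and Sch\"obel \cite{KS} described the non-degenerate systems in the Euclidean plane as a first step towards a classification in arbitrary dimension. They observed that each potential is singular along an arrangement of at most three complex lines, and they used these arrangements to label the systems.

Non-degeneracy means that the potential lies in an $(n+2)$-dimensional space of potentials sharing the same Killing tensors. This hypothesis makes the integrability conditions tractable, but for $n\ge3$ the Kepler--Coulomb system does not fit into this framework. We show that it can be dropped altogether if one starts from the singular locus instead of the integrability conditions.

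\subsection{Results}

Let $S^n\subset\R^{n+1}$ be the unit sphere, with coordinates $x_0,\dots,x_n$ and $n\ge3$. For $0\le 2k\le m$ put
\[
U_k(x_1,\dots,x_m)=\sum_{j=1}^k\frac1{x_{2j-1}^2}\Biggl(a_{2j-1}+\frac{b_j\,x_{2j}}{\sqrt{x_{2j-1}^2+x_{2j}^2}}\Biggr)+\sum_{i=2k+1}^m\frac{a_i}{x_i^2}.
\]
Our main result, Theorem~\ref{thm:main}, says that a real analytic potential on a connected open subset of $S^n$ admits $2n-1$ second order constants of motion with functionally independent quadratic parts if and only if, in suitable orthonormal coordinates, it is one of
\begin{align}
V&=c+\sum_{i=0}^n\frac{a_i}{x_i^2},\tag{$\mathrm I$}\\
V&=c+U_k(x_1,\dots,x_n),&2&\le2k\le n,\tag{$\mathrm{II}_k$}\\
V&=c+\frac{\alpha\,x_n}{\sqrt{1-x_n^2}}+U_k(x_1,\dots,x_{n-1}),&0&\le2k\le n-1,\tag{$\mathrm{III}_k$}
\end{align}
with real constants $c,\alpha,a_i,b_j$. These are $n+1$ families. The first has $n+2$ parameters and the others have $n+1$. Hence the expected hierarchy of more and more degenerate systems does not exist on spheres: every potential is a special case of one with at least $n+1$ parameters. The same list solves the quantum problem (Corollary~\ref{cor:quantum}).

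The independence of the quadratic parts says that the free motion obtained by switching off the potential is superintegrable with the same Killing tensors. In quantum mechanics it is the independence of the principal symbols. It is formally stronger than the independence of the full constants of motion. We know no potential on $S^n$ for which the two notions differ once all second order constants are taken into account, but we have not proved that there is none.

\subsection{Comparison to prior work}

In dimension two the classification is known \cite{KKPM}. Evans \cite{Evans} listed potentials on $\R^3$ by requiring separability in two coordinate systems. Other work proceeds by the number of parameters. Non-degenerate systems are classified in dimension three \cite{KKM3D,CK}, and in higher dimensions there are algebraic equations and constructions for the abundant ones \cite{KSV,Vollmer}. For systems with one parameter less there are structural results and examples \cite{KKMfine,EM,NV}. Potentials with still fewer parameters are left open in \cite{KKM3D}, even in dimension three; see \cite{BKM} for a special class. Recently Goodwin, Gover and Kress \cite{GGK} classified, in all dimensions, the superintegrable potentials that are functions of a ratio of two Einstein scales.

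The summands in our list are known. Family $(\mathrm I)$ is the generic system, $(\mathrm{III}_0)$ is the generalised Kepler--Coulomb system \cite{BH,EM}, and the terms with coefficient $b_j$ occur in \cite{Evans,KKPM}. What is new is that the list is complete.

\subsection{Prospects}

We do not treat flat or hyperbolic space. The local parts of our analysis do not depend on the curvature, but compactness is essential in Propositions~\ref{prop:exponents} and~\ref{prop:smooth}. On flat space one also has to control the potential at infinity, where the anisotropic oscillators have their poles.

\subsection{Method}

A potential compatible with a given space of Killing tensors continues analytically to the complement of a complex algebraic hypersurface. We call the components along which some potential is singular \emph{walls}. The functional independence is used in one way throughout: there can be no transformation of the space of geodesics, other than one of finite order, that preserves all the Killing tensors. Each unwanted wall would produce one. A curved non-isotropic wall produces a billiard map (Section~\ref{sec:real}). An isotropic wall with the wrong exponent produces a commuting polynomial, and one of the wrong shape a commuting period integral (Section~\ref{sec:iso}). Subtracting the singular parts along the remaining walls leaves a potential that is analytic on the whole sphere, and this must be constant (Section~\ref{sec:class}).

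Several ingredients have precedents. Reflection invariance forced by poles is familiar from Calogero--Moser theory \cite{CFV}, and complex billiards are used in \cite{Glutsyuk}. Our periods are complex versions of the averaging obstructions of \cite{Guillemin,Kozlov}. Proposition~\ref{prop:smooth} adapts Weinstein's volume formula \cite{Weinstein}.

\section{Preliminaries}

\subsection{Killing tensors and the Bertrand--Darboux condition}

Put $N=n+1\ge4$ and extend the scalar product bilinearly to $\C^N$, with $|x|^2=\ip xx$. For $x,p\in\C^N$ let $L=x\wedge p$, with components $L_{ij}=x_ip_j-x_jp_i$. We write
\[
X_fg=\{f,g\}=\ip{\partial_pf}{\partial_xg}-\ip{\partial_xf}{\partial_pg},\qquad \dot f=\ip p{\partial_xf}.
\]
The dot is the derivative along the lines $t\mapsto(x+tp,p)$.

The Killing tensors of $S^n$ are the quadratic forms in the $L_{ij}$ \cite{Thompson}, the metric being $|L|^2=|x|^2|p|^2-\ip xp^2$. We write $K=K(x)(p,p)$ and regard $K(x)$ also as a symmetric matrix. Then $K(x)x=0$ and $\dot K=0$. The latter is the Killing equation of flat space, and implies that $X_K$ commutes with the dot.

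We extend potentials to homogeneous functions of degree $-2$. Then $K+W_K$ is a constant of motion for $|L|^2+V$ on the sphere if and only if $dW_K=K\,dV$, that is,
\begin{equation}\label{eq:W}
X_KV=2\dot W_K.
\end{equation}
Locally, such a function $W_K$ exists if and only if the Bertrand--Darboux condition
\begin{equation}\label{eq:BD}
d(K\,dV)=0
\end{equation}
holds. We then call $K$ and $V$ \emph{compatible}.

\subsection{Free superintegrable systems}

\begin{definition}
A \emph{free superintegrable system} is a real linear space $\K$ of Killing tensors that contains $|L|^2$ and $2n-1$ functionally independent elements. A potential is \emph{superintegrable} if it is compatible with all elements of some free superintegrable system.
\end{definition}

The cone $\mathcal C$ of all $x\wedge p$ has dimension $2n-1$. So independence means that the evaluation map $\kappa:\mathcal C\to(\K\otimes\C)^*$ is generically finite. This has three consequences.
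\begin{enumerate}[label=(R\arabic*)]
\item The generic fibres of $\kappa$ are finite, of bounded cardinality.
\item At a generic point $(x,p)$, a variation $(\delta x,\delta p)$ that annihilates all $K\in\K$ annihilates $L$.
\item A local holomorphic function $I(x,p)$ that commutes with all $K\in\K$ is invariant under infinitesimal rotations. In particular, no non-zero element of $\mathfrak{so}(N,\C)$ preserves all $K\in\K$.
\end{enumerate}
Here (R3) is (R2) applied to $X_I$.

\begin{proposition}\label{prop:exist}
Each of the families $(\mathrm I)$, $(\mathrm{II}_k)$ and $(\mathrm{III}_k)$ is compatible with a free superintegrable system that does not depend on the parameters.
\end{proposition}

\begin{proof}
For a coordinate subspace $E$ let $|L_E|^2$ be the sum of the $L_{ij}^2$ with $i<j$ in $E$. Differentiation shows the following.
\begin{enumerate}
\item $|L_E|^2$ is compatible with every homogeneous $V(x_E)$ of degree $-2$, with $W=|x_E|^2V$.
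\item $L_{12}L_{10}$ is compatible with $V=x_1^{-2}$ and $V=x_2x_1^{-2}(x_1^2+x_2^2)^{-1/2}$, with $2W=x_0x_1(x_1\partial_2V-x_2\partial_1V)$.
\item $A_0=\sum_{j<n}L_{0j}L_{nj}$ is compatible with every homogeneous $V(x_1,\dots,x_{n-1})$ of degree $-2$, with $W=x_0x_nV$. It is compatible with the Kepler term $x_n/(r|x|^2)$, where $r^2=|x|^2-x_n^2$, with $W=x_0/2r$.
\end{enumerate}
Moreover, a Killing tensor built from the $L_{ij}$ with $i,j\in E$ annihilates $dV$ if $V$ is invariant under the rotations of $E$.

For $(\mathrm I)$ the $L_{ij}^2$ determine $L$ up to signs. For $(\mathrm{II}_k)$, including $k=0$, divide the coordinates $x_1,\dots,x_n$ into blocks $E_a$, namely $k$ planes and $n-2k$ lines. Take $|L_E|^2$ for all sums $E$ of blocks, with or without the coordinate $x_0$, and take the $L_{2j-1,2j}L_{2j-1,0}$. Up to finitely many choices, these determine the $L_{2j-1,2j}$ and the vector $u=(L_{0i})$. Write $L=(e_0+v)\wedge u$, with $v$ defined modulo $u$, and on each block put $v_a=t_au_a+v_a^\perp$ with $v_a^\perp\perp u_a$. The $L_{2j-1,2j}$ determine the $v_a^\perp$, and
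\[
|L_{E_a+E_b}|^2=|u_a|^2|u_b|^2(t_a-t_b)^2+(|u_a|^2+|u_b|^2)(|v_a^\perp|^2+|v_b^\perp|^2)
\]
determines $t_a-t_b$ up to sign. So $\kappa$ is generically finite.

For $(\mathrm{III}_k)$ take these tensors in the coordinates $x_0,\dots,x_{n-1}$ and add $|L|^2$ and $A_0$. The former determine the bivector $(L_{ij})_{i,j<n}$ up to finitely many choices. The vector $(L_{nj})$ lies in the plane of this bivector, and $|L|^2$ and $A_0$ give its square and one of its components.
\end{proof}

From now on we fix an arbitrary free superintegrable system $\K$.

\subsection{Analytic continuation and walls}

\begin{lemma}\label{lem:finite}
There is an algebraic cone $\Sigma\subset\C^N$ of codimension one, containing $\{|x|^2=0\}$, outside which the germs of potentials compatible with $\K$ form a local system $\V$ of finite rank. It is the system of horizontal sections of a flat connection with rational coefficients.
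\end{lemma}

\begin{proof}
We claim that for generic real $x$ only scalars commute with all $K(x)$, among the symmetric endomorphisms of $x^\perp$. Otherwise, on some open set, there is a smooth orthogonal projector $P(x)$ onto a non-zero proper subspace of $x^\perp$ that commutes with all $K(x)$. Put $p'=Pp$ and $p''=p-p'$. Differentiating the identity $K(P\,\cdot\,,(1-P)\,\cdot\,)=0$ in a direction $\xi$ gives
\[
(\partial_\xi K)(p',p'')=K\bigl(p,(\partial_\xi P)(p''-p')\bigr).
\]
By the Killing equation, $(\partial_{p'}K)(p,p)=2(\partial_{p'}K)(p',p'')-2(\partial_{p''}K)(p',p'')$. This therefore equals $K(p,q)$ for a vector $q$ independent of $K$. The variation $(p',-q/2)$ annihilates $\K$. It does not annihilate $L$, since $p'\wedge p\wedge x\neq0$ for generic $p$. This contradicts (R2).

Equation~\eqref{eq:BD} expresses the commutator of $K$ with the Hessian of $V$ in terms of $dV$. By the claim, it determines the trace free Hessian on the sphere as a rational linear function of $dV$. As in \cite{KSV}, one further differentiation determines $d\Delta V$. Thus $(V,dV,\Delta V)$ satisfies a linear Pfaffian system with rational coefficients. The integrability conditions, Equation~\eqref{eq:BD} and their derivatives cut out a flat rational subbundle.
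\end{proof}

The proof also shows that a smooth compatible potential is analytic outside $\Sigma$.

\begin{definition}
A \emph{wall} is an irreducible component $D\neq\{|x|^2=0\}$ of $\Sigma$ across whose generic points some element of $\V$ does not extend holomorphically. It is \emph{isotropic} if its normal $\nu$ satisfies $|\nu|^2=0$ identically.
\end{definition}

Since $\K$ is real, the complex conjugate $\bar D$ of a wall is a wall. We write $\II(p,p)=\ip{\partial_p\nu}p$ for tangent vectors $p$. This form vanishes identically only if $D$ is a hyperplane.

\begin{lemma}\label{lem:eigen}
Along a wall, $K\nu=\lambda\nu$ for every $K\in\K$, with a function $\lambda$ depending on $K$.
\end{lemma}

\begin{proof}
The principal symbol of \eqref{eq:BD} is $\xi\wedge K\xi$. If $\nu\wedge K\nu\ne0$, then $D$ is non-characteristic for one component of \eqref{eq:BD}, and all solutions extend across $D$ by Zerner's theorem \cite{Zerner}.
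\end{proof}

We will use the formal structure theorem for flat meromorphic connections at a generic point of the polar divisor \cite{Malgrange}. In coordinates $(\varphi,y)$ with $D=\{\varphi=0\}$ it gives the following alternative.
\begin{enumerate}[label=(F\arabic*)]
\item There is a non-zero formal solution $V=e^Q\varphi^\beta\sum_{i\ge0}a_i(y)\varphi^{i/r}$, where $Q=Q_0(y)\varphi^{-s}+\cdots$ is a polynomial in $\varphi^{-1/r}$ with $s>0$ and $Q_0\not\equiv0$.
\item Every solution is a finite sum of terms $\varphi^\beta(\log\varphi)^jh$, with $\beta$ constant and $h$ holomorphic.
\end{enumerate}

\subsection{Periods}

Let $\gamma$ be a loop in the line $t\mapsto x+tp$ that avoids $\Sigma$. Integrals over $\gamma$ are holomorphic functions of $(x,p)$, locally.

\begin{lemma}\label{lem:period}
Let $V,V'\in\V$.
\begin{enumerate}
\item If $V$ and all $W_K$ are single valued along $\gamma$, then $\oint_\gamma V\,dt=c_0/|L|$ for a constant $c_0$.
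\item Let $\Phi,\Phi'$ be homogeneous of degree $-1$ in $x$ and in $p$, with $\dot\Phi=V$, $\dot\Phi'=V'$ and $X_K\Phi=2W_K$ for all $K\in\K$. If $\Phi$, $\Phi'$ and all $W'_K$ change sign along $\gamma$, then $\oint_\gamma\ip{\partial_x\Phi}{\partial_x\Phi'}\,dt=c_0/|L|^3$ for a constant $c_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:W} we have $X_K\oint V\,dt=2\oint\dot W_K\,dt=0$. For (ii), note that the dot of $\partial_p\Phi$ is $-\partial_x\Phi$. Integration by parts therefore turns the integral into $I=\oint\{\Phi,V'\}\,dt$. Since functions of $x$ commute,
\[
X_KI=2\oint\bigl(\{W_K,V'\}+\{\Phi,\dot W'_K\}\bigr)dt=-2\oint\{V,W'_K\}\,dt=0.
\]
By (R3) both integrals are rotation invariant. They are also constant along lines, hence functions of $|p|^2$ and $|L|^2$. Their homogeneity in $x$ and $p$ gives the result.
\end{proof}

\section{Non-isotropic walls}\label{sec:real}

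\subsection{Billiards}

\begin{proposition}\label{prop:mirror}
The non-isotropic walls are mutually orthogonal real hyperplanes. The reflection in each of them preserves every $K\in\K$.
\end{proposition}

\begin{proof}
Normalise $|\nu|^2=1$. By Lemma~\ref{lem:eigen}, the reflection $p\mapsto p-2\ip p\nu\nu$ at a point $x\in D$ preserves every $K$. Suppose that $D$ is not a hyperplane, and choose a generic point $x\in D$ and a tangent vector $p_0$ with $\II(p_0,p_0)\ne0$. For small $\vartheta$, the line through $x$ with direction $p_0+\vartheta\nu$ meets $D$ again at distance $O(\vartheta)$, where the normal component of its direction is $-\vartheta+O(\vartheta^2)$. Reflecting it there changes $L$ by $2\vartheta\,x\wedge\nu+O(\vartheta^2)$ and gives a line of the same kind. Repeating this $m$ times, with $\vartheta$ small depending on $m$, gives $m$ distinct points in one fibre of $\kappa$. As $x$, $p_0$ and $\vartheta$ vary, the first point fills an open subset of $\mathcal C$. This contradicts (R1).

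So $D$ is a hyperplane. Its reflection preserves $K(x,p)$ for $x\in D$, hence everywhere, because $\dot K=0$.

Let $\sigma\neq\sigma'$ be two such reflections. By (R3), $\sigma\sigma'$ is not unipotent. So it is a rotation of a non-degenerate plane, with eigenvalues $\mu^{\pm1}\neq1$. The rotations of a plane act on Killing tensors with weights $0,\pm1,\pm2$. If $\mu\ne-1$, all $K\in\K$ have weight zero, contrary to (R3). Hence distinct non-isotropic walls are orthogonal. As $\ip\nu{\bar\nu}\ne0$, this also gives $\bar D=D$.
\end{proof}

\subsection{Local solutions}

\begin{proposition}\label{prop:pole}
Let $x_1=0$ be a non-isotropic wall. Then $x_1^{-2}\in\V$, and near a generic point of the wall every $V\in\V$ is a constant multiple of $x_1^{-2}$ plus a holomorphic function.
\end{proposition}

\begin{proof}
Write $x=(x_1,y)$ and $p=(p_1,q)$, and let $\nabla$ be the gradient in $y$. By reflection invariance, $K=K_0(y)(q,q)+\sum M_{ab}L_{1a}L_{1b}$. Put $\lambda=\ip{My}y$. Then $K\,d(x_1^{-2})=d(\lambda x_1^{-2})$, which is the first claim. With $V_1=\partial_1V$, the mixed components of \eqref{eq:BD} read
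\begin{equation}\label{eq:EPD}
(K_0-\lambda)\nabla V_1-\tfrac12(x_1\partial_1V_1+3V_1)\nabla\lambda
=-\tfrac12x_1\nabla\ip{\nabla\lambda}{\nabla V}-\partial_1(x_1^2M\nabla V).
\end{equation}

At a generic $y$, a vector $\theta$ and a scalar $k$ satisfy
\begin{equation}\label{eq:star}
(K_0-\lambda)\theta=k\nabla\lambda\ \text{ for all }K\in\K\qquad\Longrightarrow\qquad\theta=0,\ k=0.
\end{equation}
Indeed, on the wall we have $K=K_0(q,q)+\lambda p_1^2$. The variation
\[
\delta x_1=0,\qquad\delta y=-2kq,\qquad\delta p_1=-p_1\ip\theta q,\qquad\delta q=p_1^2\theta
\]
gives $\delta K=2p_1^2\ip{(K_0-\lambda)\theta-k\nabla\lambda}q=0$. A generic line crosses the wall, so (R2) applies and yields $0=\delta L_{1a}=p_1(2kq_a+y_a\ip\theta q)$ for generic $p$. This proves \eqref{eq:star}.

In case (F1), the leading term of \eqref{eq:EPD} is $(K_0-\lambda)\nabla Q_0=-\frac s2Q_0\nabla\lambda$, contrary to \eqref{eq:star}. So $V$ is a series of terms $a(y)x_1^\beta(\log x_1)^j$. Call a term ordinary if $j=0$ and $\beta\in2\mathbb Z_{\ge0}$. Among the other terms choose one with $\operatorname{Re}\beta$ minimal, and for this $\beta$ with $j$ maximal. The left hand side of \eqref{eq:EPD} lowers exponents by one and the right hand side raises them by one. So the coefficient of $x_1^{\beta-1}(\log x_1)^j$ gives
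\[
\beta\bigl[(K_0-\lambda)\nabla a-\tfrac12(\beta+2)a\nabla\lambda\bigr]=0.
\]
If $\beta=0$, then $j\ge1$, and the next power of the logarithm gives $(K_0-\lambda)\nabla a=a\nabla\lambda$, which is impossible. Hence $\beta=-2$ and $a$ is constant. If $j\ge1$, the next power of the logarithm gives $2(K_0-\lambda)\nabla\tilde a=ja\nabla\lambda$, where $\tilde a$ is the coefficient of $x_1^{-2}(\log x_1)^{j-1}$. This is impossible too. So the term is $a x_1^{-2}$, and after subtracting it only ordinary terms remain.
\end{proof}

\section{Isotropic walls}\label{sec:iso}

Let $D$ be an isotropic wall and $\ell$ a constant vector transversal to it at a generic point. Define $\varphi$ near this point by $x-\varphi\ell\in D$, and put $\nu=\partial_x\varphi$. Then
\[
|\nu|^2=0,\qquad\ip\nu\ell=1,\qquad\partial_\ell\nu=0,\qquad\partial_\nu\nu=0.
\]
In particular $D$ is ruled by the lines $x+t\nu$, its \emph{generators}. By Lemma~\ref{lem:eigen} we can write $K\nu=\lambda\nu+\varphi m$ with $\lambda=K(\nu,\ell)$. Put $\lambda'=\partial_\nu\lambda$. The Killing equation $(\partial_\ell K)(\nu,\nu)+2(\partial_\nu K)(\nu,\ell)=0$ gives
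\begin{equation}\label{eq:m}
\ip m\nu=-2\lambda'\quad\text{on }D.
\end{equation}

\subsection{Two normal forms}

An isotropic hyperplane can be written as $x_1+ix_2=0$ in real orthonormal coordinates. We say that it belongs to the real plane spanned by $e_1$ and $e_2$. For a vector $e$ with $|e|^2=1$ let $C_e$ be the isotropic cone $\ip xe^2=|x|^2$.

The Pl\"ucker relations preserve the multiset of indices of a monomial $L_{ij}L_{kl}$. So it makes sense to speak of the terms of $K$ with given indices.

\begin{lemma}\label{lem:plane}
If $x_1+ix_2=0$ is a wall, then every $K\in\K$ has the form
\[
K=K^\circ+L_{12}\sum_{a\ne1,2}(u_aL_{1a}+v_aL_{2a}),\qquad\{K^\circ,L_{12}\}=0.
\]
In particular $K$ has no terms with exactly one index in $\{1,2\}$. For some $K\in\K$ we have $(u,v)\neq0$, and then $\lambda'\not\equiv0$.
\end{lemma}

\begin{proof}
Let $y,q$ be the remaining components of $x,p$. Put $z,w=x_1\pm ix_2$ and $\pi,\tilde\pi=p_1\pm ip_2$, as well as $Z_a=zq_a-y_a\pi$ and $\tilde Z_a=wq_a-y_a\tilde\pi$. Decomposing into weights under $L_{12}$ gives
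\[
K=K^\circ+\Bigl(\sum A_{ab}\tilde Z_a\tilde Z_b+\sum B_a\tilde Z_a+L_{12}\sum c_a\tilde Z_a\Bigr)+(\text{conjugate terms}),
\]
where $B_a=\sum B_{abc}L_{bc}$. Lemma~\ref{lem:eigen} says that, for $z=0$, the derivative of $K$ with respect to $p$ in the direction $e_1+ie_2$ is $2\lambda\pi$. For $z=0$ this derivative sends $\tilde Z_a$ to $-2y_a$ and annihilates $Z_a$, $L_{12}$ and $L_{bc}$, and we have $Z_a=-y_a\pi$ and $L_{12}=w\pi/2i$. Setting $\pi=0$ we get $2A(y,\tilde Z)+\sum y_aB_a=0$. Hence $A=0$ and $B_{abc}$ is totally skew, so that $\sum B_a\tilde Z_a=0$ by the Pl\"ucker relations. This is the normal form.

The part of $\lambda$ that depends on $w$, the coordinate along the generators, is a non-zero multiple of $w\ip cy$. Finally, $c$ cannot vanish for all $K$, by (R3).
\end{proof}

\begin{lemma}\label{lem:cone}
If $C_{e_n}$ is a wall, then every $K\in\K$ has the form
\[
K=K_\perp+c|L|^2+\sum_{i<n}u'_iA_i,\qquad A_i=\sum_{j<n}L_{ij}L_{nj},
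\]
where $K_\perp$ does not involve the index $n$. For some $K\in\K$ we have $u'\ne0$.
\end{lemma}

\begin{proof}
Write $x=(y,x_n)$, $p=(q,p_n)$ and $K=K_\perp+\sum B_iL_{ni}+\sum M_{ij}L_{ni}L_{nj}$, with $B_i$ linear in $y\wedge q$. The wall is $|y|^2=0$, with normal $(y,0)$. So Lemma~\ref{lem:eigen} says that
\[
\sum y_iB_i+2M(y,x_nq-p_ny)=0\qquad\text{whenever}\quad|y|^2=\ip yq=0.
\]
Hence every isotropic vector is an eigenvector of $M$, and $M$ is scalar. Moreover, the quadratic vector field $Y$ defined by $\ip{Y(y)}q=\sum y_iB_i$ is proportional to $y$ on the cone. Since $\ip Yy=0$, it follows that $Y=\ip{u'}yy-|y|^2u'$ for a constant vector $u'$. This is the field belonging to $\sum u_i'A_i$, and $Y$ determines $\sum B_iL_{ni}$ as in the previous proof. If $u'=0$ for all $K$, then $\sum_{i<j<n}L_{ij}^2$ commutes with $\K$, contrary to (R3).
\end{proof}

\subsection{Exponents}

\begin{proposition}\label{prop:exponents}
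On every isotropic wall, $\lambda'\not\equiv0$ for some $K\in\K$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:plane} we may assume that $D$ is not a hyperplane. Suppose that $\lambda'=0$ on $D$ for all $K\in\K$. The same then holds on $\bar D$.

Let $T$ be the closure of the set of $(x,p)$ whose line is tangent to $D$. This is an irreducible hypersurface. As $D$ is a cone, it is invariant under $\mathrm{GL}(2)$ acting on the pair $(x,p)$. Hence its reduced equation $\varepsilon$ is a homogeneous polynomial in $L$. Locally, $T$ is the zero set of the critical value of $\varphi$ on the line. The derivative of this critical value along $X_K$ is the value of $X_K\varphi=2\lambda\dot\varphi+2\varphi\ip mp$ at the critical point, which vanishes on $T$. Therefore
\[
X_K\varepsilon=c_K\,\varepsilon,
\]
where $c_K$ is linear in $L$, that is, an element of $\mathfrak{so}(N,\C)$.

We claim that $c_K$ vanishes on the conormal bundle $\Lambda$ of $D$, and likewise on that of $\bar D$. By \eqref{eq:m}, the function $K(\nu,\nu)=\varphi\ip m\nu$ vanishes to second order on $D$. Hence $\partial_xK=0$ and $\partial_pK=2\lambda p$ on $\Lambda$. Fix a point $\zeta\in\Lambda$ and let $\lambda_0$ be the value of $\lambda$ there. The Hamiltonian vector field $Y$ of $K-\lambda_0|p|^2$ vanishes at $\zeta$, and along $\Lambda$ it equals $2(\lambda-\lambda_0)\ip p{\partial_x}$. So it is tangent to $\Lambda$, and its linearisation at $\zeta$ is nilpotent on $T_\zeta\Lambda$, because $\lambda'=0$. Since $\Lambda$ is Lagrangian, the whole linearisation is nilpotent. But $Y\varepsilon=c_K\varepsilon$, so the lowest Taylor term of $\varepsilon$ at $\zeta$ is an eigenvector of the linearisation with eigenvalue $c_K(\zeta)$. Thus $c_K(\zeta)=0$.

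The claim says that the infinitesimal rotation $c_K$ is tangent to $D$ and $\bar D$. So is its conjugate, and hence its real part $a$. Therefore $X_a\varepsilon=\chi\varepsilon$, where the constant $\chi$ is imaginary because $a$ is a real rotation. The real polynomial $E=\varepsilon\bar\varepsilon$ then satisfies
\[
\{a,E\}=0,\qquad\{K,E\}=2aE.
\]
Along the real flow of $E$, the functions $a$, $E$ and $|L|^2$ are constant, and $K$ changes at the constant rate $-2aE$. As $K$ is bounded for fixed $|L|^2$, we get $a=0$.

So $E$ commutes with $\K$. By (R3) it is a multiple of a power of $|L|^2$, and hence $T=\{|L|^2=0\}$. This is absurd: for $x\in D$ with $|x|^2\neq0$, the form $p\mapsto|x\wedge p|^2$ has rank $n\ge3$ and cannot vanish on the hyperplane $T_xD$.
\end{proof}

\begin{corollary}\label{cor:half}
Near a generic point of an isotropic wall, every $V\in\V$ is of the form $h_0+\varphi^{-1/2}h_1$ with $h_0,h_1$ holomorphic. Both summands lie in $\V$, and $h_1$ vanishes identically if it vanishes on the wall.
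\end{corollary}

\begin{proof}
Use coordinates $(\varphi,y)$ with $\partial_\varphi=\partial_\ell$. Equation~\eqref{eq:BD} implies $\partial_\ell\ip{K\partial_xV}\nu=\partial_\nu\ip{K\partial_xV}\ell$. Up to terms containing only derivatives in $y$, the two brackets are $\lambda\partial_\nu V+\varphi\ip m\nu V_\varphi$ and $\lambda V_\varphi$, and the omitted terms in the first bracket carry a factor $\varphi$. The terms $\lambda\partial_\nu V_\varphi$ cancel, and \eqref{eq:m} gives
\[
\lambda'\,(2\varphi V_{\varphi\varphi}+3V_\varphi)=PV,
\]
where $P$ is an operator of second order in $\varphi\partial_\varphi$ and $\partial_y$ with holomorphic coefficients. Choose $K$ with $\lambda'\ne0$.

In case (F1), the left hand side has order $\varphi^{-2s-1}V$ and the right hand side at most $\varphi^{-2s}V$. So (F2) holds. The operator on the left lowers exponents by one and has the indicial polynomial $\beta(2\beta+1)$, while $P$ does not lower exponents. Since the roots $0$ and $-\frac12$ are simple, there is no lowest term $a\varphi^\beta(\log\varphi)^j$ among those with $j\ge1$ or $\beta\notin\{-\frac12,0,\frac12,\dots\}$. Thus $V$ has the stated form. The summands are its even and odd parts under the local monodromy, and a non-zero odd solution must begin with the exponent $-\frac12$.
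\end{proof}

We call $\varphi^{-1/2}h_1$ the \emph{odd part} of $V$ along $D$. For an odd solution we fix the additive constant in $W_K$ so that $W_K$ is odd too.

\subsection{Crossings}

Let $Z$ be a smooth germ of a cone of codimension two, with $|x|^2\neq0$ and with non-degenerate normal planes. A nearby point is $y+x_\perp$, with $y\in Z$ and $x_\perp$ normal to $Z$. Choose linear coordinates $z,w$ on the normal planes such that $\rho^2:=|x_\perp|^2=zw$. We say that two isotropic walls, not necessarily distinct, \emph{cross} along $Z$ if they contain the germs $z=0$ and $w=0$, respectively. As walls contain their generators, this happens whenever two isotropic walls meet with non-orthogonal normals at a smooth point with $|x|^2\ne0$.

Consider a generic point of such a crossing. No further branch of an isotropic wall passes through it. Indeed, such a branch would contain $Z$, its limit normals along $Z$ would be isotropic normals of $Z$, and its generators would sweep out $z=0$ or $w=0$. At most two non-isotropic walls contain $Z$, and the monodromy around them is trivial. Hence the local monodromy is generated by two commuting involutions, and $\V$ splits according to the parities with respect to $\sqrt z$ and $\sqrt w$. The $W_K$ can be normalised to have the parities of $V$, unless both are even.

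\begin{lemma}\label{lem:cross}
At a generic point of a crossing the following holds.
\begin{enumerate}
\item $\V$ does not contain both a non-zero odd--even and a non-zero even--odd element.
\item If $V\in\V$ is odd--odd and non-zero, then $Z$ is a linear subspace $x_1=x_2=0$ in orthonormal coordinates, and
\[
V=c_1\frac{x_2}{x_1^2\rho}+c_2\frac{x_1}{x_2^2\rho},
\]
where $c_i=0$ unless $x_i=0$ is a wall.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the lines $y+\delta x_\perp+tp$, where $y\in Z$, $\delta$ is small and $p=p_\parallel+p_\perp$ is generic. Let $\gamma$ be a small circle enclosing the points where the line meets the walls through $Z$. With $t=\delta\tau$ we have
\[
z=\delta\dot z(\tau-\tau_1)+O(\delta^2),\qquad w=\delta\dot w(\tau-\tau_2)+O(\delta^2).
\]
For $\delta=0$ we have $|L|^2=|y|^2|p_\perp|^2+|y\wedge p_\parallel|^2$. This depends on $p_\parallel$, because $n\ge3$.

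(i) Suppose that $V$ is odd--even and $V'$ is even--odd, both non-zero. Along a non-isotropic wall through $Z$, the coefficient of the pole is locally constant by Proposition~\ref{prop:pole}. A loop around $Z$ inside that wall changes its sign, so it vanishes. By Hartogs' theorem, $V=z^{-1/2}h$ and $V'=w^{-1/2}h'$ with $h,h'$ holomorphic. Let $j,j'$ be the orders of vanishing of $h,h'$ along $Z$.

Let $\Phi$ and $\Phi'$ be the primitives of $V$ and $V'$ along lines that vanish at $z=0$ and $w=0$, respectively. The function $X_K\Phi-2W_K$ is constant along lines and odd in $\sqrt z$, so it vanishes. By Lemma~\ref{lem:period}(ii),
\[
I=\oint\ip{\partial_x\Phi}{\partial_x\Phi'}\,dt=c_0/|L|^3.
\]
On the other hand $I=\delta^{j+j'}I_0+O(\delta^{j+j'+1})$. Here $I_0=2\oint(\Phi_z\Phi'_w+\Phi_w\Phi'_z)\,d\tau$ is computed in the normal plane, from the lowest order parts of $h$ and $h'$, and does not depend on $p_\parallel$. Comparing the two expressions gives $I_0=0$.

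A pair of monomials $V=z^{a-1/2}w^b$ and $V'=z^{a'}w^{b'-1/2}$ contributes to $I_0$ a constant multiple of $\dot z^{a+a'-3/2}\dot w^{b+b'-3/2}(\tau_1-\tau_2)^{j+j'}$. The pair with $a$ and $a'$ maximal cannot cancel against any other. To compute its constant, take the line $z=\tau$, $w=1-\tau$. For this direction,
\[
\Phi=\int_0^zs^{a-1/2}(z+w-s)^b\,ds,\qquad\Phi'=-\int_0^ws^{b'-1/2}(z+w-s)^{a'}\,ds.
\]
For $0<\tau<1$ we have $\Phi_z>0$, $\Phi_w\ge0$, $\Phi'_w<0$ and $\Phi'_z\le0$. The integrand is thus negative there. It is a polynomial divided by $\sqrt{\tau(1-\tau)}$, so its integral over $\gamma$ is $\pm2$ times the integral over $(0,1)$. Hence $I_0\ne0$, a contradiction.

(ii) Suppose that the wall $x_1=0$ contains $Z$, and let $d$ be the signed distance from $Z$ inside this wall, extended independently of $x_1$. Then $\rho^2=x_1^2+d^2$. The function $d/(x_1^2\rho)$ is odd--odd, with polar part $\pm x_1^{-2}$ along the wall. If a second non-isotropic wall $x_2=0$ contains $Z$, then $Z$ is linear and we can take $d=x_2$. So in all cases Proposition~\ref{prop:pole} and Hartogs' theorem give
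\[
V=c_1\frac d{x_1^2\rho}+c_2\frac{x_1}{d^2\rho}+\frac h\rho
\]
with $h$ holomorphic, where the terms without a corresponding wall are absent.

For $\delta=0$ we have $x_1=p_1t$ and $d=p_2t+\frac12B(p_\parallel,p_\parallel)t^2+O(t^3)$, where $\pm B$ is the second fundamental form of $Z$ in the wall. Taking the residue at $t=0$, Lemma~\ref{lem:period}(i) gives
\[
\frac{c_1B(p_\parallel,p_\parallel)}{2|p_\perp|^3}+\frac{h(y)}{|p_\perp|}=\frac{c_0}{2\pi i\,|y\wedge p|}.
\]
The left hand side is a polynomial in $p_\parallel$. Hence $c_0=0$ and $c_1B=0$. So $Z$ is linear if the first two terms of $V$ are present. On a line they are then $O(t^{-2})$ at infinity, and their periods vanish.

Consequently all periods of $h/\rho$ vanish. Suppose that $h\neq0$ has order $j$ along $Z$. A monomial $z^aw^b$ with $a+b=j$ contributes to the coefficient of $\delta^j$ a non-zero multiple of $\mathrm B(a+\frac12,b+\frac12)\,\dot z^{a-1/2}\dot w^{b-1/2}(\tau_1-\tau_2)^j$, where $\mathrm B$ is the beta function. These contributions are linearly independent. Hence $h=0$.
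\end{proof}

\subsection{Classification of isotropic walls}

\begin{lemma}\label{lem:realpoints}
An isotropic wall $D$ is either a cone $C_e$ with $e$ real, or it crosses $\bar D$ along the complexification of a real submanifold.
\end{lemma}

\begin{proof}
The hyperplanes $x_1\pm ix_2=0$ cross along $x_1=x_2=0$. So assume that $D$ is not a hyperplane.

\emph{The case $n\ge4$.} Take a non-zero odd solution $V=\varphi^{-1/2}(a+O(\varphi))$. A line close to a generic tangent line meets $D$ in two nearby points. Apply Lemma~\ref{lem:period}(i) to a loop around both, and let the line become tangent. This gives $2\pi i\,a\,(\frac12\II(p,p))^{-1/2}=c_0/|x\wedge p|$. Hence $\II(p,p)$ is a non-zero multiple of $|x\wedge p|^2$ on each tangent space.

Restrict to $|x|^2=1$ and rescale $\nu$ so that $\II(p,p)=|p|^2$ for $p\perp x$. Then $d(x-\nu)=\omega\,\nu$ for some one-form $\omega$. Differentiating gives $\omega\wedge dx\equiv0$ modulo $\nu$. The tangent space modulo $\nu$ has dimension $n-2\ge2$, so $\omega=0$. Thus $e=x-\nu$ is constant, $|e|^2=\ip xe=1$, and $D=C_e$.

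If $e$ is not real, then $|\operatorname{Re}e|^2>1$ and the equations $\ip xe=\ip x{\bar e}=|x|^2=1$ define a real sphere of dimension $n-2$. Along it, the normals $x-e$ and $x-\bar e$ have the scalar product $\ip e{\bar e}-1>0$. So $D$ crosses $\bar D$ there.

\emph{The case $n=3$.} The isotropic directions in $\C^4$ form a quadric $\P^1\times\P^1$. Identify $S^3$ with $\mathrm{SU}(2)$ and give both factors their round metrics. The sections of the quadric by real hyperplanes $x^\perp$ are exactly the graphs of the rotations from one factor to the other.

The normals of $D$ form a curve on the quadric. Let $\Gamma$ be its normalisation and $s,t:\Gamma\to\P^1$ the two projections. The wall is swept out by the planes $\Pi=\{\nu,\nu'\}^\perp$, where the prime is the derivative along $\Gamma$. Neither $s$ nor $t$ is constant, since otherwise $\Pi$ would be constant. At a generic point of $\Gamma$, the plane $\Pi$ contains a real unit vector if and only if the graph of a rotation touches $\Gamma$ there, that is, if and only if $|ds|=|dt|$.

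Suppose that $|dt|\ge|ds|$ everywhere. Comparing areas gives $\deg t\ge\deg s$. The ramification divisor of $t$ is at most that of $s$, so the Riemann--Hurwitz formula gives $\deg t\le\deg s$. Hence $|dt|=|ds|$ everywhere. The same applies with $s$ and $t$ exchanged. So in every case $|dt|=|ds|$ on some real analytic arc in $\Gamma$.

Along this arc we obtain real unit vectors $x\in\Pi$. If they equal a constant $e$, then $\nu\perp e$ on all of $\Gamma$, and $D=C_e$. Otherwise they describe a real curve, and $\ip\nu x=\ip{\nu'}x=0$ implies $\ip\nu{dx}=0$. So $\nu$ and $\bar\nu$ are the two isotropic normals of this curve, and $D$ crosses $\bar D$ along the cone over it.
\end{proof}

\begin{proposition}\label{prop:iso}
Every isotropic wall is of one of the following two types.
\begin{enumerate}
\item It is a hyperplane $x_1\pm ix_2=0$ belonging to a real plane $P$. Exactly one non-isotropic wall has its normal in $P$. If this wall is $x_1=0$, the odd parts of the elements of $\V$ are the multiples of
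\[
f_P=\frac{x_2}{x_1^2\sqrt{x_1^2+x_2^2}}.
\]
\item It is a cone $C_e$ with $e$ real. The odd parts of the elements of $\V$ are the multiples of
\[
f_e=\frac{\ip xe}{|x|^2\sqrt{|x|^2-\ip xe^2}}.
\]
\end{enumerate}
In particular $f_P\in\V$ and $f_e\in\V$, respectively.
\end{proposition}

\begin{proof}
Suppose that $D$ crosses $\bar D$ as in Lemma~\ref{lem:realpoints}. At a real point of the crossing, conjugation exchanges odd--even and even--odd solutions. By Lemma~\ref{lem:cross}(i) there are none, so all odd parts along $D$ are odd--odd. By Lemma~\ref{lem:cross}(ii), the crossing is a linear subspace $P^\perp$ and $D$ is a hyperplane. Moreover, some non-isotropic wall has its normal in $P$. If there were two, every $K\in\K$ would be invariant under the rotation of $P$ by $\pi$. This would force $u=v=0$ in Lemma~\ref{lem:plane}. So (i) holds.

Now let $D=C_e$ with $e$ real, and consider the periods over the loops around two nearby intersection points of a line with $D$. By Proposition~\ref{prop:exist}, $f_e$ is compatible with some free superintegrable system. So its period is $c_0/|L|$ by Lemma~\ref{lem:period}(i), with $c_0\ne0$. Given an odd $V\in\V$, the period of $V-Cf_e$ therefore vanishes for a suitable constant $C$. A non-zero function $\varphi^{j-1/2}(a+O(\varphi))$ with $j\ge0$ has a period asymptotic to a non-zero multiple of the $j$-th power of the critical value of $\varphi$. Hence $V=Cf_e$.
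\end{proof}

\section{The classification}\label{sec:class}

\subsection{The arrangement of walls}

\begin{proposition}\label{prop:arr}
There are real orthonormal coordinates in which the walls are
\begin{enumerate}
\item the hyperplanes $x_{2j-1}=0$ and $x_{2j-1}\pm ix_{2j}=0$ for $1\le j\le k$, for some $k\ge0$;
\item possibly the cone $C_{e_n}$, in which case $2k<n$;
\item some further coordinate hyperplanes $x_i=0$, with $i\notin\{1,\dots,2k\}$, and with $i\neq n$ if the cone is present.
\end{enumerate}
If there is an isotropic wall, the coordinates can be chosen so that $x_0=0$ is not a wall.
\end{proposition}

\begin{proof}
Consider two isotropic walls with different functions $f,f'$ in Proposition~\ref{prop:iso}. At a crossing, $f$ would be odd--even and $f'$ even--odd. So by Lemma~\ref{lem:cross}(i) they do not cross. This has three consequences.

First, the planes $P$ are mutually orthogonal. Second, there is at most one cone: for $e\ne\pm e'$, the normals of $C_e$ and $C_{e'}$ have the scalar product $\ip e{e'}-1\ne0$ along $\ip xe=\ip x{e'}=|x|^2=1$. Third, $e$ is orthogonal to each plane $P$. Indeed, if $\nu\in P\otimes\C$ is isotropic and $\ip\nu e\neq0$, then $\nu^\perp$ meets $C_e$ in smooth points with $\ip xe\neq0$, and there $\ip\nu{x-\ip xee}\neq0$.

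The reflection $\sigma$ in a non-isotropic wall permutes the walls. It cannot exchange two orthogonal planes, as $\sigma-1$ has rank one. So its normal lies in $P$ or is orthogonal to $P$, for each $P$. Likewise $\sigma e=\pm e$. The case $\sigma e=-e$ is excluded, since it would force $u'=0$ in Lemma~\ref{lem:cone}. Together with Propositions~\ref{prop:mirror} and~\ref{prop:iso}, this gives the coordinates, up to their numbering.

It remains to find, if there is an isotropic wall, a non-zero real vector orthogonal to $e$, to all planes $P$ and to the normals of all non-isotropic walls.

If the cone is present, take $u'\ne0$ from Lemma~\ref{lem:cone}. It is orthogonal to $e$, and to those normals because $K$ is invariant under the reflections. If $e_i$ lies in a plane $P$, then $A_i$ contains a monomial $L_{ij}L_{nj}$ with $e_j\perp P$, since $N\ge4$. This monomial has exactly one index in $P$, so $u'_i=0$ by Lemma~\ref{lem:plane}.

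If there is no cone, apply Lemma~\ref{lem:plane} to the first plane. Invariance under the reflection in $x_1=0$ gives $v=0$, so $u\ne0$ for some $K$. By reflection invariance, $u$ is orthogonal to the normals of the non-isotropic walls. If $e_a$ lies in another plane $P'$, then $L_{12}L_{1a}$ has exactly one index in $P'$, so $u_a=0$.
\end{proof}

\subsection{Potentials without singularities}

\begin{proposition}\label{prop:smooth}
A compatible potential that is real analytic on all of $S^n$ is constant.
\end{proposition}

\begin{proof}
Taking real and imaginary parts, we may assume that the potential $U$ is real. Suppose that it is not constant and normalise $\max U=0$. On $T^*S^n$ the Hamiltonian $H=|p|^2+U$ has $2n-1$ independent analytic constants of motion $F_\alpha$, among them $H$. For $E>0$ the level $H=E$ is compact, connected and free of equilibria.

By Sard's theorem and Ehresmann's theorem, some connected open subset of $\{H>0\}$ is fibred by closed orbits. Let $T$ be their period and $A=\oint p\,dx=2\int_0^T|p|^2dt$ their action. The flows of the $F_\alpha$ preserve $T$ and $A$ and span the tangent spaces of the energy levels. So $T$ and $A$ depend only on the energy $E$, and $T=dA/dE$ \cite{Gordon}. By analyticity, on the whole level $H=E$ the flow $\phi$ satisfies
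\begin{equation}\label{eq:zoll}
\phi_{T(E)}=\mathrm{id},\qquad2\int_0^{T(E)}|p|^2\circ\phi_t\,dt=A(E).
\end{equation}
Averaging the second identity with the Liouville measure gives
\[
A=2\,\frac{dA}{dE}\,\frac{\int_{S^n}(E-U)^{n/2}}{\int_{S^n}(E-U)^{n/2-1}},\qquad\text{hence}\qquad A=C\Bigl(\int_{S^n}(E-U)^{n/2}\Bigr)^{1/n}
\]
with $C>0$. This formula continues $A$ and $T$ analytically to all $E>0$. As $\{H>0\}$ is connected, \eqref{eq:zoll} holds for all $E>0$.

For $E\to0$, the action $A(E)$ has a positive limit and $T(E)$ stays bounded. But an orbit of energy $E$ starting at a maximum of $U$ converges to an equilibrium, uniformly on bounded time intervals. So its action tends to zero, contrary to \eqref{eq:zoll}.
\end{proof}

\subsection{Classification of superintegrable potentials}

\begin{theorem}\label{thm:main}
Let $n\ge3$. A real analytic potential on a connected open subset of $S^n$ admits $2n-1$ second order constants of motion with functionally independent quadratic parts if and only if, up to an isometry, it belongs to one of the families $(\mathrm I)$, $(\mathrm{II}_k)$ or $(\mathrm{III}_k)$.
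\end{theorem}

\begin{proof}
Sufficiency is Proposition~\ref{prop:exist}. For the converse, let $\K$ be spanned by the metric and the quadratic parts, and choose coordinates as in Proposition~\ref{prop:arr}. Let $f_1,\dots,f_k$ be the functions $f_P$, and let $f_e$ be the function of the cone if there is one. We continue $V$ analytically on the complex sphere $S=\{|x|^2=1\}$ and remove its singularities one type at a time.

\emph{Isotropic hyperplanes.} Since $S$ is simply connected, $\pi_1(S\setminus\Sigma)$ is generated by meridians of the components of $\Sigma\cap S$. By Propositions~\ref{prop:pole} and~\ref{prop:iso}, a meridian of an isotropic wall changes an element of $\V$ by a multiple of the corresponding function $f$, and all other meridians act trivially.

Fix $j$, put $z,w=x_{2j-1}\pm ix_{2j}$, and work in the quotient of $\V$ by all the functions $f$ other than $f_j$. Its monodromy factors through the fundamental group of
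\[
S\setminus\{zw=0\}\cong\C^*\times\{y\in\C^{n-1}:|y|^2\ne1\},
\]
which is $\mathbb Z^2$ because $n\ge3$. Let $\gamma,\gamma'$ be meridians of $z=0$ and $w=0$. Choose $b_j$ so that $V-b_jf_j$ is invariant under $\gamma$ in the quotient. Then $(\gamma'-1)(V-b_jf_j)$ is a multiple of $f_j$ and is invariant under $\gamma$, so it vanishes. Hence the branches of $V-\sum b_jf_j$ differ only by multiples of $f_e$, and none of them has an odd part along an isotropic hyperplane.

\emph{Non-isotropic walls.} Along a wall $x_i=0$, the coefficient of the pole of this function is locally constant. It does not depend on the branch, since $f_e$ has no pole there. Subtracting the corresponding terms $a_i/x_i^2$ leaves a function $U\in\V$ that is singular at most along the cone. If there is no cone, $U$ is holomorphic on $S$ by Hartogs' theorem.

\emph{The cone.} The cone meets $S$ in the hypersurfaces $x_n=\pm1$, whose only real points are $\pm e$. So $U$ and its functions $W_K$ are analytic and single valued on the simply connected set $S^n\setminus\{\pm e\}$. Near $\pm e$, the complement of the cone in $S$ is that of a quadric cone of rank $n\ge3$, whose fundamental group is generated by one meridian. Hence $U-\alpha_\pm f_e$ is holomorphic near $\pm e$ for suitable constants $\alpha_\pm$, where $f_e=x_n/\sqrt{1-x_n^2}$ with the positive root.

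As in Lemma~\ref{lem:period}(i), the integral of $U$ over the great circles avoiding $\pm e$ commutes with $\K$, and so it is constant. For a great circle at distance $\delta$ from $\pm e$ it equals $2(\alpha_+-\alpha_-)\log(1/\delta)+O(1)$. Hence $\alpha_+=\alpha_-=\alpha$, and $U-\alpha f_e$ is analytic on $S^n$.

By Proposition~\ref{prop:smooth}, what remains is a constant. Thus $V$ is a linear combination of $1$, the $f_j$, $f_e$ and the $x_i^{-2}$ belonging to the walls. The coefficients are real, since these functions are real and linearly independent. By Proposition~\ref{prop:arr}, $V$ lies in $(\mathrm I)$ if there is no isotropic wall, in $(\mathrm{III}_k)$ if there is a cone, and in $(\mathrm{II}_k)$ otherwise.
\end{proof}

The proof shows that $\V$ is spanned by the constants and the functions in Table~\ref{tab:walls}. So, as in the plane \cite{KS}, the singular arrangement labels the system.

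\begin{corollary}
Every superintegrable potential on $S^n$, $n\ge3$, is algebraic and lies in a linear family of dimension at least $n+1$ with common Killing tensors. The Kepler--Coulomb potential with $n$ non-zero centrifugal terms is not superintegrable in our sense.
\end{corollary}

The second statement explains why the additional constant of motion known for that potential is quartic \cite{BH}.

\begin{corollary}\label{cor:quantum}
Let $n\ge3$ and let $V$ be real analytic. The operator $\Delta+V$ on a connected open subset of $S^n$ commutes locally with $2n-1$ real second order operators with functionally independent principal symbols if and only if $V$ is as in Theorem~\ref{thm:main}.
\end{corollary}

\begin{proof}
The formally symmetric part of such an operator also commutes with $\Delta+V$. It has the form $\nabla_iK^{ij}\nabla_j+W$, where $K$ is a Killing tensor. In constant curvature, $\nabla_iK^{ij}\nabla_j$ commutes with $\Delta$ for every Killing tensor \cite{Carter}. The remaining terms of the commutator vanish if and only if $dW=K\,dV$.
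\end{proof}

\appendix
\section{Table}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{llc}
\toprule
wall & potential on $S^n$ & exponent\\
\midrule
$x_i=0$ & $1/x_i^2$ & $-2$\\
$x_{2j-1}\pm ix_{2j}=0$ & $x_{2j}\big/\bigl(x_{2j-1}^2\sqrt{x_{2j-1}^2+x_{2j}^2}\bigr)$ & $-1/2$\\
$x_0^2+\dots+x_{n-1}^2=0$ & $x_n\big/\sqrt{1-x_n^2}$ & $-1/2$\\
\bottomrule
\end{tabular}
\bigskip
\caption{The three types of walls and their potentials.}
\label{tab:walls}
\end{table}

\end{document}
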